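\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lift}{\mathcal{L}}
\newcommand{\res}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dtan}{d_{\mathrm{tan}}}
\newcommand{\dtr}{d_{\mathrm{tr}}}
\newcommand{\eps}{\varepsilon}

\title{The optimal convergence rate of implicit equation-free methods\\ at finite time scale separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Implicit equation-free methods approximate the slow flow of a high-dimensional system by matching the restrictions of two trajectories after a healing time $t$. Sieber, Marschler and Starke bounded the error of the $j$th derivative of the resulting map by $C\exp(((2j+1)\dtan-\dtr)t)$, where $\dtan$ and $\dtr$ are the rates tangential and transversal to the slow manifold. We prove that the optimal exponent is $(j+1)\dtan-\dtr$, and that convergence can fail as soon as this number is nonnegative.

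Our estimate needs growth bounds only for the linearization along one trajectory. It holds for semiflows in Banach spaces and for time-dependent rates, so it covers normally attracting manifolds under the classical bunching condition. Nondegenerate equilibria and their eigenvalues converge even without bunching.

For nonuniformly hyperbolic and random systems in finite dimensions we determine the exact rate. With $d$ slow variables and Lyapunov exponents $\lambda_1\geq\lambda_2\geq\dots$, $\lambda_1\geq 0$, it equals $\lambda_{d+1}-\lambda_d+j\lambda_1$ for almost every restriction operator, provided that the lifted data attain these exponents.
\end{abstract}

\section{Introduction}

Systems with many degrees of freedom often settle onto dynamics that a few variables describe. The equation-free framework \cite{Kev} computes with these variables without deriving equations for them. It combines a microscopic simulator $M(t;\cdot)$ on a state space $X$ with a \emph{lifting} $\lift:\R^d\to X$ and a \emph{restriction} $\res:X\to\R^d$ into the map
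\[
P(t;x)=\res(M(t;\lift(x))).
\]
Lifted states generally lie off the slow manifold, and the ensuing fast transient displaces the slow variables. The \emph{implicit} method compensates by giving input and output the same healing time $t$ (often written $t_{\mathrm{skip}}$). It defines the approximate time-$\delta$ map $y=\Phi_t(\delta;x)$ through
\begin{equation}\label{eq:scheme}
P(t;y)=P(t+\delta;x).
\end{equation}
The intended limit $y_*=\Phi_*(\delta;x)$ is the point for which $\lift(y_*)$ lies on the same stable fiber as $M(\delta;\lift(x))$.

\paragraph{Convergence of derivatives.}
Continuation and bifurcation analysis use derivatives of $\Phi_t$. One therefore wants to know how many derivatives converge as $t\to\infty$, and how fast. The answer depends on three rates: the fastest expansion $a$ and the fastest contraction $b$ in the slow directions, and the slowest contraction $c$ in the fast directions. For $a>0$ we show that
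\[
\|\partial_2^j\Phi_t(\delta;x)-\partial_2^j\Phi_*(\delta;x)\|\leq Ce^{(b+ja-c)t}
\qquad\text{if } b+ja<c,
\]
where $\partial_2$ is the derivative with respect to the second argument. The exponent cannot be lowered, and it is attained by almost every restriction in the sense of Theorem~\ref{thm:exact}.

\section{Current state of analysis}\label{sec:state}

\paragraph{Large time scale separation.}
Constrained runs \cite{Gear,Zag} correct the lifting up to a prescribed order in a small time scale ratio. Implicit formulations with healing were proposed by Vandekerckhove et al.\ \cite{Van} and analyzed by Marschler et al.\ \cite{Mar}. The latter analysis keeps $t$ bounded on the slow time scale.

\paragraph{Finite time scale separation.}
The strongest result on \eqref{eq:scheme} known to us is due to Sieber, Marschler and Starke \cite[Section~3]{SMS}. They consider a smooth flow on $\R^D$ with a compact $d$-dimensional invariant manifold $\cC$, possibly with boundary, and a smooth stable fiber projection $g$ onto $\cC$. For some $0<\dtan<\dtr$ they assume
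\begin{align}
\|\partial_2^jM(t;u)|_{T_u\cC}\|&\leq Ce^{\dtan|t|}
&&(u\in\cC,\ t\in\R,\ 1\leq j\leq k_{\max}),\label{eq:sms1}\\
\|\partial_2^jM(t;u)-\partial_2^jM(t;g(u))\|&\leq Ce^{-\dtr t}\|u-g(u)\|
&&(t>0,\ 0\leq j\leq k_{\max}),\label{eq:sms2}
\end{align}
as long as the trajectory on $\cC$ does not leave $\cC$. They also assume that $g\circ\lift$ and $\res|_\cC$ are diffeomorphisms, and that the trajectory of $g(\lift(x))$ stays away from $\partial\cC$ for $t\geq-\delta_{\max}$. With $\Phi_*(\delta;\cdot)=(g\circ\lift)^{-1}\circ M(\delta;\cdot)\circ g\circ\lift$ they prove
\begin{equation}\label{eq:sms}
\|\partial_2^j\Phi_t(\delta;x)-\partial_2^j\Phi_*(\delta;x)\|\leq Ce^{((2j+1)\dtan-\dtr)t}
\end{equation}
for $|\delta|\leq\delta_{\max}$, $j<k_{\max}$ and $(2j+1)\dtan<\dtr$. On numerical evidence they describe this estimate as sharp. We shall see that it is not sharp for $j\geq1$, and that the bounds on higher derivatives in \eqref{eq:sms1} and \eqref{eq:sms2} are unnecessary.

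\paragraph{Related results and borrowed methods.}
The inequality $b+ja<c$ is the classical bunching condition for $C^j$ smoothness of stable foliations \cite{Fen,HPS,PSW,EKR}. What we add is the rate at which the computable scheme \eqref{eq:scheme} reaches its limit, with matching lower bounds. Our proof uses the Lyapunov--Perron method for exponential dichotomies \cite{Cop}. The truncation of boundary value problems on a half-line is familiar from connecting orbits \cite{Beyn}. Holland and Luzzatto \cite{HL} construct stable curves on surfaces as limits of finite-time ones.

For the linear problem of computing Oseledets spaces, Noethen \cite{Noe} proved convergence for almost every input, at a rate controlled by the spectral gap. We use a similar exclusion of bad inputs, together with Lyapunov norms \cite{BP} and polynomial perturbations as in the theory of prevalence \cite{HSY}.

\subsection{Outline of results}
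Section~\ref{sec:main} states the convergence theorem, the resulting improvement of \eqref{eq:sms}, and a theorem on equilibria. Section~\ref{sec:examples} shows that the rate and the threshold are optimal, even under the hypotheses of \cite{SMS}. Section~\ref{sec:random} gives the exact rate for nonuniformly hyperbolic and random systems. The proofs of the theorems are in the appendices.

\section{Convergence at the optimal rate}\label{sec:main}

Let $X$ be a Banach space and $M(t;\cdot):X\to X$, $t\geq0$, a semiflow. The lifting is defined on an open subset of $\R^d$. Fix $k\geq1$. We assume that $M(t;\cdot)$, $\lift$ and $\res$ are $C^{k+1}$, and that they and their derivatives up to order $k+1$ are bounded on bounded sets, uniformly for $t$ in bounded intervals. Only a neighborhood of the trajectories under consideration is used.

The rates $a,b,c$ are bounded measurable functions of time such that, for some $\kappa>0$,
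\begin{equation}\label{eq:gap}
c(t)\geq\kappa,\qquad c(t)-b(t)\geq\kappa .
\end{equation}
We put
\[
\alpha(t)=e^{\int_0^ta},\qquad \beta(t)=e^{\int_0^tb},\qquad \gamma(t)=e^{-\int_0^tc},\qquad
\omega(t)=1+\int_0^t\alpha(s)\,ds .
\]
For constant $a$, the factor $\omega(t)$ is of order $e^{at}$ if $a>0$, equals $1+t$ if $a=0$, and is bounded if $a<0$.

\begin{assumption}[Linearized time scale separation]\label{ass:gap}
There are a constant $K$ and a trajectory $u_*(t)$ with $\|u_*(t)\|\leq K$ whose linearization $A(t,s)=\partial_2M(t-s;u_*(s))$ has the following property. There are projections $\pi(t)$ of rank $d$, with ranges $E(t)$, such that $A(t,s)\pi(s)=\pi(t)A(t,s)$. The map $A(t,s):E(s)\to E(t)$ has an inverse $A(s,t)$, and for $t\geq s\geq0$
\begin{equation}\label{eq:dich}
\begin{gathered}
\|A(t,s)\pi(s)\|\leq K\frac{\alpha(t)}{\alpha(s)},\qquad
\|A(s,t)\pi(t)\|\leq K\frac{\beta(t)}{\beta(s)},\\
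\|A(t,s)(I-\pi(s))\|\leq K\frac{\gamma(t)}{\gamma(s)}.
\end{gathered}
\end{equation}
\end{assumption}

\paragraph{Transversality and the exact flow.}
The next assumption says that $y_*$ is the exact image of $x$, that $\lift$ is transversal to the stable fiber, and that $\res$ separates the slow directions.

\begin{assumption}[Shadowing and transversality]\label{ass:trans}
The points $x,y_*$ and the step $|\delta|\leq\delta_{\max}$ satisfy:
\begin{enumerate}
\item $\|M(t;\lift(y_*))-u_*(t)\|+\|M(t+\delta;\lift(x))-u_*(t)\|\leq K\gamma(t)$ for $t\geq\delta_{\max}$;
\item $\sup_{t\geq0}\|\partial_2M(t;\lift(y_*))\,\partial\lift(y_*)\eta\|/\gamma(t)=\infty$ for every $\eta\in\R^d\setminus\{0\}$;
\item $\|\partial\res(u_*(t))v\|\geq\|v\|/K$ for $t\geq0$ and $v\in E(t)$.
\end{enumerate}
\end{assumption}

To speak of derivatives of the exact flow we need it at neighboring points, whose trajectories may eventually leave the slow region. We call $\Phi_*(\delta;\cdot)$ an \emph{exact flow map} near $x$ if it is continuous, $\Phi_*(\delta;x)=y_*$, and the following holds. For every $\eps>0$ there are $r',C>0$ such that for $\|x'-x\|<r'$
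\begin{equation}\label{eq:exactflow}
\|M(s;\lift(\Phi_*(\delta;x')))-M(s+\delta;\lift(x'))\|\leq Ce^{\eps s}\gamma(s)
\end{equation}
for all $s\geq\delta_{\max}$ up to the first time at which $M(s+\delta;\lift(x'))$ and $M(s+\delta;\lift(x))$ are $r'$ apart.

\begin{theorem}[Convergence of the approximate flow map]\label{thm:main}
Under Assumptions~\ref{ass:gap} and \ref{ass:trans} there are positive constants $t_0,r_0,r,C$ such that the following holds for $t\geq t_0$.
\begin{enumerate}
\item For $\|x'-x\|\leq r/\omega(t)$ the equation $P(t;y)=P(t+\delta;x')$ has exactly one solution $y=\Phi_t(\delta;x')$ with
\[
\|y-y_*\|\leq r_0,\qquad \sup_{0\leq s\leq t}\|M(s;\lift(y))-M(s;\lift(y_*))\|\leq r_0 .
\]
It is $C^k$ in $x'$, and $\|\Phi_t(\delta;x)-y_*\|\leq C\beta(t)\gamma(t)$.
\item Let $1\leq j\leq k$ and suppose that
\begin{equation}\label{eq:bunch}
b(s)+j\max\{a(s),0\}\leq c(s)-\kappa\qquad\text{for all }s\geq0 .
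\end{equation}
Then $\partial_2^j\Phi_t(\delta;x)$ has a limit $J_j$, and
\begin{equation}\label{eq:main}
\|\partial_2^j\Phi_t(\delta;x)-J_j\|\leq C\beta(t)\gamma(t)\,\omega(t)^j .
\end{equation}
Every exact flow map satisfies $\Phi_*(\delta;x+\zeta)=y_*+\sum_{i=1}^jJ_i[\zeta^i]/i!+o(\|\zeta\|^j)$. In particular, $J_j=\partial_2^j\Phi_*(\delta;x)$ whenever this derivative exists.
\end{enumerate}
For fixed rates and fixed $K$, the constants are uniform for $(\delta,x,y_*)$ in compact sets on which the assumptions hold.
\end{theorem}

\begin{corollary}\label{cor:sms}
Under the hypotheses of \cite{SMS} recalled in Section~\ref{sec:state}, with smooth $\lift$ and $\res$,
\[
\|\partial_2^j\Phi_t(\delta;x)-\partial_2^j\Phi_*(\delta;x)\|\leq Ce^{((j+1)\dtan-\dtr)t}
\]
for large $t$, all $|\delta|\leq\delta_{\max}$, and all $j<k_{\max}$ with $(j+1)\dtan<\dtr$. Only the cases $j=1$ of \eqref{eq:sms1} and $j=0$ of \eqref{eq:sms2} are needed.
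\end{corollary}

\begin{proof}
Take $a=b=\dtan$, $c=\dtr$, $u_*(t)=M(t+\delta;g(\lift(x)))$ and $\pi(t)=\partial g(u_*(t))$. These projections commute with the linearization because $g$ commutes with the flow. The first two bounds in \eqref{eq:dich} follow from \eqref{eq:sms1}. For the third, insert $u=u_*(s)+\tau v$ with $v\in\ker\pi(s)$ into \eqref{eq:sms2} with $j=0$, divide by $\tau$ and let $\tau\to0$.

The same case of \eqref{eq:sms2} gives Assumption~\ref{ass:trans}(1). It also gives \eqref{eq:exactflow}, since the projection of a trajectory that stays close to the one of $x$ cannot reach $\partial\cC$. If condition (2) failed for some $\eta\neq0$, applying $\partial g$ would give $A(t,0)\partial(g\circ\lift)(y_*)\eta=O(e^{-\dtr t})$. This contradicts the backward bound in \eqref{eq:sms1}. Condition (3) and the uniformity in $\delta$ follow by compactness.
\end{proof}

\paragraph{Normally attracting manifolds.}
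Time-dependent rates allow for manifolds whose separation of time scales holds only pointwise. Let $\cC\subset\R^D$ be a compact normally attracting invariant manifold in the sense of \cite{HPS,EKR}, and let $u_*(t)\in\cC$. For a fixed large $T$ define $e^{Ta(t)}$, $e^{Tb(t)}$ and $e^{-Tc(t)}$ as the norms of $A(t+T,t)|_{E(t)}$, of its inverse, and of $A(t+T,t)|_{\ker\pi(t)}$. Cutting $[s,t]$ into intervals of length $T$ and averaging logarithms over the position of the cuts gives \eqref{eq:dich}.

Then \eqref{eq:gap} expresses normal attraction and \eqref{eq:bunch} expresses $j$-center bunching. The stable fiber theorem \cite{Fen,HPS} supplies Assumption~\ref{ass:trans}(1) and \eqref{eq:exactflow} once $c$ is lowered by an arbitrarily small amount. So Theorem~\ref{thm:main} applies whenever $\lift$ and $\res$ are transversal.

\paragraph{Equilibria and their stability.}
If \eqref{eq:bunch} fails for $j=1$, the Jacobian of $\Phi_t$ may diverge. Its eigenvalues at an equilibrium still converge.

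\begin{theorem}[Equilibria without bunching]\label{thm:eq}
Let Assumptions~\ref{ass:gap} and \ref{ass:trans} hold for an equilibrium $u_*$, with constant $\pi$, constant rates $0<b<c$, step $0$ and $x=y_*$. Let $\delta>0$ be such that $1$ is not an eigenvalue of $A(\delta,0)|_E$, and put $R_0=\partial\res(u_*)|_E$. Then for large $t$ there is $x_t$ with $P(t+\delta;x_t)=P(t;x_t)$ and
\begin{gather*}
x_t=y_*+O(e^{(b-c)t}),\qquad M(t;\lift(x_t))=u_*+O(e^{-ct}),\\
\partial_2P(t+\delta;x_t)\,\partial_2P(t;x_t)^{-1}=R_0A(\delta,0)R_0^{-1}+O(e^{(b-c)t}).
\end{gather*}
\end{theorem}

The matrix on the left is similar to the Jacobian $\partial_2P(t;x_t)^{-1}\partial_2P(t+\delta;x_t)$ of the approximate flow map. Hence stability is computed correctly in the whole range $\dtan<\dtr$, whereas \eqref{eq:sms} requires $3\dtan<\dtr$.

\paragraph{Outline of proof of Theorem~\ref{thm:main}.}
The induction in \cite{SMS} pays for the forward and the backward growth of the slow flow at each order of differentiation. We treat \eqref{eq:scheme} instead as a boundary value problem for a whole trajectory, and rescale its parameter as $x'=x+\xi/\omega(t)$. For small $\xi$ the deviations from the reference trajectory are summable in time. All estimates, including those for $\xi$-derivatives, are then uniform in $t$.

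Increasing $t$ by at most one changes only the terminal condition, by $O(\gamma(t))$. Transport back to time $0$ costs a single factor $\beta(t)$, and undoing the scaling costs $\omega(t)$ per derivative. Appendix~\ref{app:main} gives the details.

\section{Examples: optimality of rate and threshold}\label{sec:examples}

Let $a,b\geq0$, $c>b$ and $\delta\neq0$ be constants. Both examples have $X=\R^3$, $\lift(x)=(x_1,x_2,1)$ and the exact flow $\Phi_*(\delta;x)=(e^{a\delta}x_1,e^{-b\delta}x_2)$. Both satisfy Assumptions~\ref{ass:gap} and \ref{ass:trans} at $x=y_*=0$, with $u_*=0$.

\paragraph{A linear flow.}
Take $\dot u=(au_1,-bu_2,-cu_3)$ and $\res(u)=(u_1,u_2+u_3e^{u_1})$. Solving \eqref{eq:scheme} gives
\[
\Phi_t(\delta;x)-\Phi_*(\delta;x)=\Bigl(0,\ (e^{-c\delta}-1)\,e^{(b-c)t}\exp\bigl(e^{a(t+\delta)}x_1\bigr)\Bigr).
\]
The $j$th derivative at $x=0$ has norm $|e^{-c\delta}-1|e^{ja\delta}e^{(b+ja-c)t}$.

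For $a=b=\dtan$ and $c=\dtr$, all hypotheses of \cite{SMS} hold, with $\cC$ the unit disk in the plane $u_3=0$ and $g$ the orthogonal projection. So the exponent in Corollary~\ref{cor:sms} is optimal for every $j$. If $(j+1)\dtan\geq\dtr$, the $j$th derivative does not converge to that of $\Phi_*$, although $\Phi_*$ is linear.

\paragraph{A linear restriction.}
Take $\dot u=(au_1,-bu_2,(u_1-c)u_3)$ and $\res(u)=(u_1,u_2+u_3)$. With $I(t)=\int_0^te^{as}ds$ we find
\[
\Phi_t(\delta;x)-\Phi_*(\delta;x)=\Bigl(0,\ \bigl(e^{-c\delta+I(\delta)x_1}-1\bigr)\,e^{(b-c)t}\exp\bigl(e^{a\delta}I(t)x_1\bigr)\Bigr).
\]
The $j$th derivative at $0$ is of exact order $e^{(b-c)t}\omega(t)^j$. In particular, the factor $t^j$ in \eqref{eq:main} for $a=0$ cannot be removed.

This example also shows that \eqref{eq:sms2} is a real restriction. The left side of \eqref{eq:sms2} at $u=(0,0,u_3)$ is at least $|u_3|e^{-ct}I(t)^j$, which is not $O(e^{-ct})$ for $j\geq1$.

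\section{Application: nonuniformly hyperbolic and stochastic dynamics}\label{sec:random}

Along typical trajectories of chaotic or random systems, the constant in \eqref{eq:dich} grows subexponentially in time. We treat this case for $X=\R^D$ and integer healing times. Let $M(n;\cdot)=f_{n-1}\circ\dots\circ f_0$ with $C^{k+1}$ maps $f_n$ of $\R^D$, and let $H$ be a $C^{k+1}$ map from a neighborhood of $x\in\R^d$ to $\R^D$. Define $y=\Phi_n(x')$ by
\begin{equation}\label{eq:scheme2}
\res(M(n;\lift(y)))=\res(M(n;H(x'))).
\end{equation}
For an autonomous flow and $H=M(\delta;\cdot)\circ\lift$ this is \eqref{eq:scheme}.

For a stochastic differential equation with solution map $M(t;u,W)$ and noise path $W$, let $\theta_sW=W(s+\cdot)-W(s)$. Taking $f_n=M(1;\cdot,\theta_{n+\delta}W)$ and $H=M(\delta;\lift(\cdot),W)$ gives
\[
\res(M(n;\lift(y),\theta_\delta W))=\res(M(n+\delta;\lift(x'),W)).
\]
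Convergence of such a pathwise scheme was suggested in \cite[Section~7.3]{SMS}, where the same path appears on both sides. The shift $\theta_\delta$ is necessary. Without it, the equation $du=dW$ with $\lift=\res=I$ gives $y=x'+W(n+\delta)-W(n)$, which has no limit.

\begin{assumption}[Nonuniform time scale separation]\label{ass:temp}
The rates are constants with $a\geq0$ and $c>\max\{b,0\}$. There is a trajectory $u_*(n)$ with invariant projections $\pi(n)$ of rank $d$ as in Assumption~\ref{ass:gap}. For each $\eps>0$ there is $K_\eps$ such that, with $K_n=K_\eps e^{\eps n}$:
\begin{enumerate}
\item $\|u_*(n)\|\leq K_n$, and the derivatives of orders $1,\dots,k+1$ of $f_n$ and $\res$ are bounded by $K_n$ on the unit ball around $u_*(n)$;
\item \eqref{eq:dich} holds for integers $t=n\geq s$, with $K_n$ in place of $K$;
\item $\|M(n;\lift(y_*))-u_*(n)\|+\|M(n;H(x))-u_*(n)\|\leq K_ne^{-cn}$.
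\end{enumerate}
Moreover, $\limsup_n\frac1n\log\|\partial_2M(n;\lift(y_*))\,\partial\lift(y_*)\eta\|>-c$ for all $\eta\neq0$.
\end{assumption}

Consider an ergodic invariant measure with Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_D$ and $\lambda_{d+1}<\min\{\lambda_d,0\}$. Under the usual integrability conditions, (1) and (2) hold along almost every trajectory with
\[
a=\max\{\lambda_1,0\},\qquad b=-\lambda_d,\qquad c=-\lambda_{d+1},
\]
and (3) places both points on its strong stable manifold \cite{Arn,BP,Rue}. No invariant slow manifold is required, and no transversality of $\res$ is assumed.

We say that the rates are \emph{attained} if
\begin{equation}\label{eq:attained}
\begin{aligned}
\|M(n;\lift(y_*))-M(n;H(x))\|&=e^{(-c+o(1))n},\\
\min_{\|\eta\|=1}\|\partial_2M(n;\lift(y_*))\,\partial\lift(y_*)\eta\|&=e^{(-b+o(1))n},\\
\|\partial_2M(n;H(x))\,\partial H(x)\|&=e^{(a+o(1))n}.
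\end{aligned}
\end{equation}
Some such condition is necessary for a lower bound. For instance, the error at $x$ vanishes if $\lift(y_*)=H(x)$.

\begin{theorem}[Exact rate for almost every restriction]\label{thm:exact}
Let Assumption~\ref{ass:temp} hold, put $\kappa=\frac12\min\{c,c-b\}$, and let $\mathcal P$ be the space of polynomial maps $\R^D\to\R^d$ of degree at most $k+1$. There are $J_0=y_*,J_1,\dots,J_k$, with $J_j=0$ if $b+ja\geq c$, such that the following holds for the restriction $\res+p$ and Lebesgue almost every $p\in\mathcal P$.
\begin{enumerate}
\item For large $n$, equation \eqref{eq:scheme2} at $x'=x$ has exactly one solution $y$ such that $\|y-y_*\|$ and $\max_{l\leq n}\|M(l;\lift(y))-M(l;\lift(y_*))\|$ are at most $e^{-\kappa n/2}$. It extends to a $C^k$ branch $\Phi_n$ near $x$, and for $0\leq j\leq k$
\[
\limsup_{n\to\infty}\frac1n\log\|\partial^j\Phi_n(x)-J_j\|\leq b+ja-c .
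\]
\item If the rates are attained, then for $0\leq j\leq k$
\[
\lim_{n\to\infty}\frac1n\log\|\partial^j\Phi_n(x)-J_j\|=b+ja-c .
\]
For $j=0$ the last line of \eqref{eq:attained} is not needed.
\end{enumerate}
\end{theorem}

Thus the behavior in Section~\ref{sec:examples} is typical. When the rates are attained and $b+ja>c$, the $j$th derivative diverges exponentially for almost every restriction. The proof is in Appendix~\ref{app:exact}. It also shows that part~1 holds for $\res$ itself if the inverse of $\partial\res(u_*(n))|_{E(n)}$ grows subexponentially.

\section{Discussion}

\paragraph{Fokker--Planck equations.}
The double-well example of \cite[Section~5]{SMS} has $a=0$, $b\approx5.71$ and $c\approx10.3$. Since $3b>c$, the bound \eqref{eq:sms} gives no information on derivatives, even if one disregards the infinite dimension. Theorem~\ref{thm:main} applies to the moment restriction and every smooth transversal lifting into the weighted $L^2$ space used there. All derivatives converge, with error $O(t^je^{(b-c)t})$.

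\paragraph{Limits of the results.}
We assume that $M$, $\lift$ and $\res$ are evaluated exactly. Evaluation errors limit the useful healing time, as discussed in \cite[Section~6]{SMS}. Theorem~\ref{thm:exact} is finite-dimensional and concerns integer healing times. Without transversality of $\res$, the map $\partial\res(u_*(t))|_{E(t)}$ may be singular at arbitrarily large real times; compare \cite{Noe}.

\section{Conclusion}

The implicit equation-free method converges with $j$ derivatives under the bunching condition of classical invariant manifold theory. The gap $c-b$ sets the basic rate, and each derivative loses only the forward expansion rate $a$. Neither the rate nor the threshold can be improved.

\appendix

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:eq}}\label{app:main}

\subsection{A discrete boundary value problem}
Let $X_n$, $n\geq0$, be Banach spaces with norms $|\cdot|$. The maps $F_n,\Lambda,\Gamma,\rho$ below are $C^{k+1}$, with derivatives of orders $1,\dots,k+1$ bounded by $K$.
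\begin{itemize}
\item[(H1)] $F_n$ maps the unit ball of $X_n$ to $X_{n+1}$, and $F_n(0)=0$. The operators $A_n=\partial F_n(0)$ intertwine projections $\pi_n$ of rank $d$ and are invertible between their ranges $E_n$. For $n\geq l$ put $A_{n,l}=A_{n-1}\cdots A_l$, $A_{l,n}=(A_{n,l}|_{E_l})^{-1}$ and $\pi'_l=I-\pi_l$. Then
\[
\|A_{n,l}\pi_l\|\leq K\alpha_n/\alpha_l,\qquad \|A_{l,n}\pi_n\|\leq K\beta_n/\beta_l,\qquad \|A_{n,l}\pi_l'\|\leq K\gamma_n/\gamma_l .
\]
The positive sequences $\alpha,\beta,\gamma$ start at $1$ and have consecutive ratios in $[1/K,K]$. The sequences $e^{\kappa n}\gamma_n$ and $e^{\kappa n}\beta_n\gamma_n$ are nonincreasing.
\item[(H2)] $\Lambda$ and $\Gamma$ map the ball of radius $1/K$ in $\R^d$ to $X_0$. The orbits $\bar q_n$ of $\Lambda(0)$ and $\bar u_n$ of $\Gamma(0)$ under $(F_n)$ have norms at most $\min\{1/2,K\gamma_n\}$.
\item[(H3)] With $\bar A_n=\partial F_n(\bar q_n)$ and $\bar A_{n,0}=\bar A_{n-1}\cdots\bar A_0$,
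\[
\chi(m)=\min_{|\eta|=1}\max_{n\leq m}|\bar A_{n,0}\partial\Lambda(0)\eta|/\gamma_n\to\infty\qquad(m\to\infty).
\]
\end{itemize}
A \emph{terminal map at level $N$} is a map $\rho$ from the ball of radius $1/K$ in $X_N$ to $\R^d$, with any norm on $\R^d$, such that $\partial\rho(0)|_{E_N}$ has an inverse of norm at most $K$. Constants depend only on $k,K,\kappa$ and a lower bound for $\chi$. They never depend on $N$, $\rho$ or the weights introduced below.

For $Y=(y,q)$ with $y\in\R^d$ and $q=(q_0,\dots,q_N)$, define $\cF_\rho(Y)=(h,r)$ by
\[
h_0=q_0-\Lambda(y),\qquad h_{n+1}=q_{n+1}-F_n(q_n)\quad(0\leq n<N),\qquad r=\rho(q_N).
\]
We call $Y$ an \emph{orbit} if $h=0$. An example is $\bar Y=(0,\bar q)$. Put
\[
\cD_\rho[Y,Y']=\int_0^1\partial\cF_\rho(Y+s(Y'-Y))\,ds,
\]
so that $\cF_\rho(Y')-\cF_\rho(Y)=\cD_\rho[Y,Y'](Y'-Y)$. Let $\|Y\|_1=|y|+\sum_n|q_n|$, and let $\|Y\|_\infty$ be the corresponding maximum.

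A positive sequence $\mu$ is a \emph{weight} if $\mu_n/\gamma_n$ is nondecreasing and $\mu_n\beta_n$ is nonincreasing. Examples are $\gamma_n$, $1/\beta_n$ and their positive combinations. On the domain and the range of $\partial\cF_\rho$ we use the norms
\begin{equation}\label{eq:norms}
\|(y,z)\|_\mu=\max\Bigl\{\frac{|y|}{\mu_0},\max_n\frac{|z_n|}{\mu_n}\Bigr\},\qquad
\|(h,r)\|_\mu^*=\sum_{n=0}^N\frac{|h_n|}{\mu_n}+\frac{|r|}{\mu_N}.
\end{equation}
The map $\cF_\rho$ acts term by term, and $\mu_n\leq K\mu_{n+1}$. Hence, in the resulting operator norm,
\begin{equation}\label{eq:smooth}
\|\partial^i(\partial\cF_\rho)(Y)[Y_1,\dots,Y_i]\|\leq C\|Y_1\|_1\cdots\|Y_i\|_1\qquad(1\leq i\leq k).
\end{equation}

\subsection{The linear estimate}

\begin{lemma}\label{lem:linear}
There are $N_0,\epsilon_0,C>0$ such that the following holds for $N\geq N_0$.
\begin{enumerate}
\item If $\|Y-\bar Y\|_1,\|Y'-\bar Y\|_1\leq\epsilon_0$, then $\cD_\rho[Y,Y']$ is invertible, and its inverse has norm at most $C$ for every weight.
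\item If $\|Y-\bar Y\|_\infty,\|Y'-\bar Y\|_\infty\leq\epsilon_0$, then $\cD_\rho[Y,Y']$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=\partial\rho(\bar q_N)$. For large $N$ the inverse of $\sigma|_{E_N}$ has norm at most $2K$. On an interval $m\leq n\leq N$ consider the problem
\[
\pi_m'z_m=z^0,\qquad z_{n+1}=A_nz_n+h_{n+1},\qquad \sigma z_N=r .
\]
Its unique solution is
\begin{align*}
\pi_n'z_n&=A_{n,m}z^0+\sum_{m<l\leq n}A_{n,l}\pi_l'h_l,\\
\pi_nz_n&=A_{n,N}(\sigma|_{E_N})^{-1}(r-\sigma\pi'_Nz_N)-\sum_{n<l\leq N}A_{n,l}\pi_lh_l .
\end{align*}
For $n\geq l$ every weight satisfies $\gamma_n/\gamma_l\leq\mu_n/\mu_l$ and $\beta_n/\beta_l\leq\mu_l/\mu_n$. Therefore
\begin{equation}\label{eq:tail}
\max_{m\leq n\leq N}\frac{|z_n|}{\mu_n}\leq C\Bigl(\frac{|z^0|}{\mu_m}+\sum_{l>m}\frac{|h_l|}{\mu_l}+\frac{|r|}{\mu_N}\Bigr),
\end{equation}
with $C$ independent of $m$. We have $\|\bar A_n-A_n\|\leq C\gamma_n$. So we can fix $m$ so large that, by a Neumann series, unique solvability and \eqref{eq:tail} persist with $\bar A_n$ in place of $A_n$.

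Normalize $\mu_0=1$, so that $\gamma_n\leq\mu_n\leq1/\beta_n$. Suppose that $\partial\cF_\rho(\bar Y)(y,z)=(h,r)$ with $\|(h,r)\|^*_\mu\leq1$. Forward iteration gives
\begin{equation}\label{eq:forward}
|z_n-\bar A_{n,0}\partial\Lambda(0)y|\leq C_{m'}\qquad\text{for }n\leq m',
\end{equation}
for every fixed $m'\leq N$. In particular, $|z_n|\leq C(|y|+1)$ for $n\leq m$.

On $[m,N]$ split $z$ into the solution with data $(0,h,r)$ and the solution with data $(\pi'_mz_m,0,0)$. Apply \eqref{eq:tail} to the first with the weight $\mu$ and to the second with the weight $\gamma$. This gives
\begin{equation}\label{eq:apriori}
|z_n|\leq C\mu_n+C_1\gamma_n(|y|+1)\qquad(0\leq n\leq N).
\end{equation}
By \eqref{eq:forward} and \eqref{eq:apriori}, $\chi(m')|y|\leq C_1|y|+C'_{m'}$. Fix $m'$ with $\chi(m')\geq2C_1$ and take $N_0\geq m'$. Then $|y|\leq C$, and \eqref{eq:apriori} yields $\|(y,z)\|_\mu\leq C$.

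Thus $\partial\cF_\rho(\bar Y)$ is injective, with a uniform bound. It is also surjective, because $y$ and $h$ determine $z$, and the remaining equation $\sigma z_N=r$ is an injective $d\times d$ system for $y$. Part~1 now follows from \eqref{eq:smooth} and a Neumann series.

For part~2 take $\mu_n=(\gamma_n/\beta_n)^{1/2}$. The two inequalities for weights then hold with an extra factor $e^{-\kappa(n-l)/2}$. So \eqref{eq:tail} and the argument after it remain valid if the sums over $h$ in \eqref{eq:norms} and \eqref{eq:tail} are replaced by maxima. In these norms $\|\partial\cF_\rho(Y)-\partial\cF_\rho(\bar Y)\|\leq C\|Y-\bar Y\|_\infty$, and a Neumann series finishes the proof.
\end{proof}

\subsection{Existence and comparison of solutions}
Put $\omega_N=\sum_{n=0}^N\alpha_n$. Let $u_n(\xi)$ be the orbit of $\Gamma(\xi/\omega_N)$ under $(F_n)$, and let $v_n=u_n-\bar u_n$. All $C^k$ norms refer to $\xi$ in the ball $|\xi|\leq\epsilon$.

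\begin{proposition}\label{prop:core}
For every sufficiently small $\epsilon>0$ there are $N_\epsilon,C_\epsilon$ such that the following holds for $N\geq N_\epsilon$ and $|\xi|\leq\epsilon$.
\begin{enumerate}
\item $\|v\|_1\leq C|\xi|$, and $v$ has $C^k$ norm at most $C$ with respect to $\|\cdot\|_1$.
\item There is exactly one orbit $Y(\xi)=(y,q)$ with $\rho(q_N)=\rho(u_N)$ and $\|Y-\bar Y\|_\infty\leq\epsilon_0$. It satisfies $\|Y-\bar Y\|_1\leq C\epsilon$. With $w_n=q_n-u_n$, the $C^k$ norms of $Y-\bar Y$ (in $\|\cdot\|_1$) and of $w_n/\gamma_n$ are at most $C_\epsilon$.
\item Every orbit $Y^*=(y^*,q^*)$ with $\|Y^*-\bar Y\|_1\leq\epsilon_0$ satisfies
\[
|y-y^*|\leq C\beta_N|q_N^*-u_N|,\qquad |q_n-q_n^*|\leq C\frac{\beta_N}{\beta_n}|q_N^*-u_N| .
\]
\item If $Y'=(y',q')$ is the solution for another terminal map $\rho'$ at level $N$, then
\begin{equation}\label{eq:compare}
y'-y=G(\xi)\,[\rho'(u_N)-\rho'(q_N)],
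\end{equation}
where $G(\xi)r$ is the first component of $\cD_{\rho'}[Y,Y']^{-1}(0,r)$. Moreover, $\|G\|_{C^k}\leq C_\epsilon\beta_N$ and $\|y'-y\|_{C^k}\leq C_\epsilon\beta_N\gamma_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Part 1.} The first two bounds in (H1) imply $\beta_l/\beta_n\leq K^2\alpha_n/\alpha_l$. Since $\gamma_n/\gamma_l\leq\beta_l/\beta_n$, we get $\|A_{n,l}\|\leq C\alpha_n/\alpha_l$. By Gronwall's inequality, such a bound persists under perturbations of $A_n$ whose norms have a bounded sum.

Put $\hat\alpha_n=\alpha_n/\omega_N$, so that $\sum_{n\leq N}\hat\alpha_n=1$. We have $v_{n+1}=(A_n+B_n)v_n$ with $\|B_n\|\leq K(|\bar u_n|+|v_n|)$, and $|v_0|\leq K\hat\alpha_0|\xi|$. As long as $\sum_{l<n}|v_l|\leq1/4$, it follows that $|v_n|\leq C\hat\alpha_n|\xi|$. For small $\epsilon$ this estimate continues by induction up to $n=N$.

Next we show $|\partial^iv_n|\leq C\hat\alpha_n$ by induction on $i\leq k$. By the chain rule,
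\[
\partial^iv_{n+1}=\partial F_n(u_n)\partial^iv_n+O(\hat\alpha_n^2),
\]
because each remaining term contains at least two derivatives of $v_n$ of lower order. Also $|\partial^iv_0|\leq K\hat\alpha_0$. Variation of constants gives $|\partial^iv_n|\leq C\hat\alpha_n+C\sum_{l<n}(\alpha_n/\alpha_l)\hat\alpha_l^2\leq C\hat\alpha_n$.

\emph{Part 2.} Use the weight
\[
\mu_n=\gamma_n+\epsilon^{-1}\beta_N\gamma_N/\beta_n .
\]
Note that
\begin{equation}\label{eq:small}
\beta_N\gamma_N/\beta_n\leq\gamma_ne^{-\kappa(N-n)}\leq e^{-\kappa N}.
\end{equation}
So for $N\geq N_\epsilon$ we have $\sum_n\mu_n\leq C$, and hence $\|\cdot\|_1\leq C\|\cdot\|_\mu$, with $C$ independent of $\epsilon$.

We seek $Y=\bar Y+V+Z$ with $V=(0,v)$. The defect $\mathcal E(\xi)=\cF_\rho(\bar Y+V)-(0,\rho(u_N))$ has the components $h_0=v_0$ and
\begin{align*}
h_{n+1}&=F_n(\bar u_n+v_n)-F_n(\bar q_n+v_n)-F_n(\bar u_n)+F_n(\bar q_n),\\
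r&=\rho(\bar q_N+v_N)-\rho(\bar u_N+v_N).
\end{align*}
As a function of $v_n$, the expression $h_{n+1}$ vanishes at $0$ and has derivatives of size $O(\gamma_n)$ up to order $k$. By part~1, $|h_{n+1}|\leq C\gamma_n\hat\alpha_n|\xi|$ and $\|h_{n+1}\|_{C^k}\leq C\gamma_n\hat\alpha_n$. Similarly, $\|r\|_{C^k}\leq C\gamma_N\leq C\epsilon\mu_N$. Hence $\|\mathcal E\|_\mu^*\leq C\epsilon$, and $\mathcal E$ is bounded in $C^k$.

With $\cD=\partial\cF_\rho(\bar Y)$, the equation for $Z$ is the fixed point problem
\[
Z=-\cD^{-1}\bigl\{\mathcal E(\xi)+\bigl(\cD_\rho[\bar Y+V,\bar Y+V+Z]-\cD\bigr)Z\bigr\}.
\]
The derivative of the right side with respect to $Z$ is $\cD^{-1}(\cD-\partial\cF_\rho(\bar Y+V+Z))$. By Lemma~\ref{lem:linear} and \eqref{eq:smooth}, its norm is at most $C(\epsilon+\|Z\|_\mu)$. For a suitable $C_2$ and small $\epsilon$, the right side therefore maps the ball $\|Z\|_\mu\leq C_2\epsilon$ into itself, with Lipschitz constant at most $1/2$.

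By \eqref{eq:smooth}, the derivatives of the right side in $(Z,\xi)$ up to order $k$ are bounded. Implicit differentiation then bounds the fixed point in $C^k$ with respect to $\|\cdot\|_\mu$. Writing $Z=(y,z)$, we have $w_n=\bar q_n-\bar u_n+z_n$, and $\mu_n\leq(1+\epsilon^{-1})\gamma_n$ by \eqref{eq:small}. This proves the estimates. Uniqueness follows from Lemma~\ref{lem:linear}(2).

\emph{Parts 3 and 4.} Since $Y$ and $Y^*$ are orbits,
\[
\cD_\rho[Y^*,Y](Y-Y^*)=(0,\rho(u_N)-\rho(q_N^*)).
\]
Lemma~\ref{lem:linear} with the weight $1/\beta_n$ gives part~3. The same identity for $\rho'$, $Y$ and $Y'$ is \eqref{eq:compare}.

By part~2 and \eqref{eq:smooth}, the derivatives of $\xi\mapsto\cD_{\rho'}[Y,Y']$ of orders $1,\dots,k$ are bounded. So the inverse is bounded in $C^k$. For the weight $1/\beta_n$ this means $\|G\|_{C^k}\leq C_\epsilon\beta_N$. Finally,
\[
\rho'(u_N)-\rho'(q_N)=-\int_0^1\partial\rho'(u_N+sw_N)w_N\,ds
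\]
has $C^k$ norm at most $C_\epsilon\gamma_N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:cont}
Fix an integer $T\geq\delta_{\max}$ with $K\gamma(T)\leq1/2$. Put $X_n=X$ and
\begin{gather*}
F_n(v)=M(1;u_*(T+n)+v)-u_*(T+n+1),\\
\Lambda(y)=M(T;\lift(y_*+y))-u_*(T),\qquad
\Gamma(\zeta)=M(T+\delta;\lift(x+\zeta))-u_*(T).
\end{gather*}
Let $\alpha_n=\alpha(T+n)/\alpha(T)$, and define $\beta_n$ and $\gamma_n$ likewise. After enlarging $K$, (H1) and (H2) hold. The supremum in Assumption~\ref{ass:trans}(2) is also infinite over integers $t\geq T$, and (H3) follows by compactness of the unit sphere. The same compactness argument gives a lower bound for $\chi$ that is uniform for $y_*$ in a compact set.

For $t=T+N+\tau$ with $0\leq\tau\leq2$, put $\rho_\tau(v)=\res(M(\tau;u_*(T+N)+v))$. This is a terminal map by Assumption~\ref{ass:trans}(3). The equation $\rho_\tau(q_N)=\rho_\tau(u_N)$ for an orbit is
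\[
P(t;y_*+y)=P(t+\delta;x+\xi/\omega_N).
\]
The numbers $\beta_N,\gamma_N,\omega_N$ are comparable to $\beta(t),\gamma(t),\omega(t)$.

\paragraph{Existence and error.}
Take $r_0=\epsilon_0$. Take $\epsilon$ so small that the solution from Proposition~\ref{prop:core} stays within $r_0$ of the trajectory of $\lift(y_*)$ at all real times up to $t$. This gives existence, uniqueness and smoothness. By uniqueness, the solution does not depend on how $t$ is decomposed. Part~3 of the proposition, with $\xi=0$ and $Y^*=\bar Y$, bounds the error at $x$.

\paragraph{Error of derivatives.}
Two times $t\leq t'\leq t+1$ correspond to two terminal maps at a common level $N$. By part~4 of the proposition,
\begin{equation}\label{eq:cauchy}
\|\partial_2^j\Phi_{t'}(\delta;x')-\partial_2^j\Phi_t(\delta;x')\|\leq C\beta(t)\gamma(t)\omega(t)^j
\qquad(\|x'-x\|\leq r/\omega(t')).
\end{equation}
Since $a$ is bounded, $\alpha\leq C\omega$. Hence $\omega(t+i)\leq C(1+i)\omega(t)\exp\int_t^{t+i}\max\{a,0\}$. Under \eqref{eq:bunch}, the function $\beta\gamma\omega^j$ at $t+i$ is therefore at most $C(1+i)^je^{-\kappa i}$ times its value at $t$. Summing \eqref{eq:cauchy} gives the limit $J_j$ and the bound \eqref{eq:main}.

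\paragraph{Identification of the limit.}
Let $\Phi_*$ be an exact flow map, and use \eqref{eq:exactflow} with $\eps=\kappa/2$. Fix a small $\epsilon'\leq\min\{\epsilon,r\}$. For $x'=x+\zeta$ with $\zeta\to0$ we choose $N\to\infty$ such that
\begin{equation}\label{eq:choice}
\|\zeta\|\omega_N\leq\epsilon',\qquad e^{\kappa N/2}\beta_N\gamma_N=o(\|\zeta\|^j).
\end{equation}
If $\omega$ is bounded, any sufficiently large $N$ will do. Otherwise take the largest $N$ satisfying the first inequality. Then $\|\zeta\|$ is comparable to $1/\omega_N$, and the second relation follows from $\beta_N\gamma_N\omega_N^j\leq C(1+N)^je^{-\kappa N}$.

By Proposition~\ref{prop:core}(1), the trajectory of $x'$ stays within $r'$ of that of $x$ up to time $T+N$ if $\epsilon'$ is small. So the orbit $Y^*$ that starts from $\Phi_*(\delta;x')$ satisfies $|q_n^*-u_n|\leq Ce^{\kappa n/2}\gamma_n\leq Ce^{-\kappa n/2}$. Consequently,
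\[
\sum_{n\geq m}|q^*_n-\bar q_n|\leq C\epsilon'+Ce^{-\kappa m/2}.
\]
For fixed $m$, the remaining terms of $\|Y^*-\bar Y\|_1$ tend to $0$ by continuity of $\Phi_*$. Thus $\|Y^*-\bar Y\|_1\leq\epsilon_0$ for small $\epsilon'$ and $\zeta$. Part~3 of the proposition and \eqref{eq:choice} give
\[
\Phi_*(\delta;x')=\Phi_{T+N}(\delta;x')+o(\|\zeta\|^j).
\]

By \eqref{eq:cauchy}, on the segment from $x$ to $x'$ the $j$th derivatives of $\Phi_{T+N}$ and of a fixed $\Phi_{t_1}$ differ by an amount that tends to $0$ as $t_1\to\infty$, uniformly in $N$. Since $\partial_2^j\Phi_{t_1}$ is continuous, the Taylor remainder of order $j$ of $\Phi_{T+N}$ at $x$ is $o(\|\zeta\|^j)$. Replacing its $i$th derivative at $x$ by $J_i$, with $J_0=y_*$, costs $C\beta_N\gamma_N(\omega_N\|\zeta\|)^i=o(\|\zeta\|^j)$. This proves the expansion. \qed

\subsection{Proof of Theorem~\ref{thm:eq}}
Use $F_n$ and $\Lambda$ from Section~\ref{app:cont}, but take $\Gamma=0$. For $t=T+N+\tau$ with $0\leq\tau<1$ let
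\[
\rho(v)=\res(M(\tau+\delta;u_*+v))-\res(M(\tau;u_*+v)).
\]
Then $\rho(0)=0$ and $\partial\rho(0)|_E=R_0(A(\delta,0)-I)A(\tau,0)|_E$, so $\rho$ is a terminal map. Proposition~\ref{prop:core} gives an orbit $Y=(y,q)$ with $\rho(q_N)=0$, $|y|\leq Ce^{(b-c)N}$ and $|q_n|\leq Ce^{-cn}$. Put $x_t=y_*+y$. This proves the first two estimates.

The projection $\pi:X\to E\cong\R^d$ is also a terminal map. For $v\in E$ let $(\eta,z)=\partial\cF_\pi(Y)^{-1}(0,v)$. The map $v\mapsto\eta$ is an isomorphism, and Lemma~\ref{lem:linear} gives $|z_n|\leq Ce^{b(N-n)}|v|$. Since $\|\partial F_l(q_l)-A_l\|\leq Ce^{-cl}$ and $b>0$, variation of constants yields
\[
|z_N-v|=|(I-\pi)z_N|\leq Ce^{-cN}|z_0|+C\sum_{l<N}e^{-c(N-l)}e^{-cl}|z_l|\leq Ce^{(b-c)N}|v| .
\]
Hence, for $s\in\{0,\delta\}$,
\[
\partial_2P(t+s;x_t)\eta=R_0A(s,0)A(\tau,0)v+O(e^{(b-c)N}|v|).
\]
For $s=0$ the right side is a uniformly invertible function of $v$. Eliminating $v$ proves the last estimate. \qed

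\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Fix a ball $\mathcal B\subset\mathcal P$ and a small $\eps>0$. Constants may now depend on $\eps$ and $\mathcal B$, except for those implied by $O(\eps)$ in exponents. All estimates are meant for large $N$.

\paragraph{Transversality for almost every restriction.}
Let $S_N=\partial(\res+p)(u_*(N))|_{E(N)}$, and let $\mathcal G_N$ be the set of $p\in\mathcal B$ with $\|S_N^{-1}\|\leq e^{\eps N}$. The smallest singular value of a $d\times d$ matrix is at least $d^{-1/2}$ times the least distance of a row from the span of the other rows. Varying the linear part of $p$ translates the rows of $S_N$ independently. By Fubini's theorem, $\mathcal B\setminus\mathcal G_N$ has measure $O(e^{-\eps N})$. By the Borel--Cantelli lemma, almost every $p\in\mathcal B$ lies in $\mathcal G_N$ for all large $N$.

\paragraph{Adapted norms.}
For $v\in E(l)$ and for $v\in\ker\pi(l)$, respectively, put
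\begin{align*}
|v|_l^E&=\max\Bigl\{\sup_{n\geq l}e^{-(a+\eps)(n-l)}\|A(n,l)v\|,\ \sup_{n\leq l}e^{-(b+\eps)(l-n)}\|A(n,l)v\|\Bigr\},\\
|v|_l^S&=\sup_{n\geq l}e^{(c-\eps)(n-l)}\|A(n,l)v\| .
\end{align*}
Assumption~\ref{ass:temp}(2) implies $a+b\geq0$. Therefore one step multiplies $|\cdot|^E$ by a factor between $e^{-b-\eps}$ and $e^{a+\eps}$. It multiplies $|\cdot|^S$ by at most $e^{-c+\eps}$. Let $X_l$ be $\R^D$ with the norm
\[
|v|_l=e^{6\eps l}\bigl(|\pi(l)v|_l^E+e^{3\eps l}|(I-\pi(l))v|_l^S\bigr).
\]
Then $e^{6\eps l}\|v\|\leq|v|_l\leq Ce^{10\eps l}\|v\|$. In addition, $|v|_l\leq Ce^{7\eps l}\|v\|$ on $E(l)$, and $|v|_l\geq e^{9\eps l}\|v\|$ on $\ker\pi(l)$.

In these norms, the derivatives of orders $2,\dots,k+1$ of $F_n(v)=f_n(u_*(n)+v)-u_*(n+1)$ are bounded by $Ce^{(10+1-12)\eps n}\leq C$. So (H1) holds with the constant rates $a+11\eps$, $b$, $c-11\eps$ and with the $\kappa$ of the theorem. As in Section~\ref{app:cont}, we absorb a fixed number of initial steps into $\Lambda$ and $\Gamma$ to obtain (H2). This shift affects only constants, and we suppress it in the notation. The upper limit at the end of Assumption~\ref{ass:temp} takes finitely many values as $\eta$ varies, so (H3) holds for small $\eps$.

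For $p\in\mathcal G_N$ put $\rho=(\res+p)(u_*(N)+\cdot)$. Its Euclidean derivatives on the unit ball are $O(e^{\eps N})$, by Assumption~\ref{ass:temp}(1) with a smaller $\eps$. Give $\R^d$ the norm $|r|=|S_N^{-1}r|_N\leq Ce^{8\eps N}\|r\|$. Then $\partial\rho(0)$ is an isometry on $E(N)$ and is bounded on $\ker\pi(N)$. The higher derivatives of $\rho$ are $O(e^{(9-12)\eps N})$. Thus $\rho$ is a terminal map, uniformly in $N$ and $p\in\mathcal G_N$.

All these norms differ from the Euclidean ones by factors $e^{O(\eps)N}$, and $\omega_N=e^{(a+O(\eps))N}$.

\paragraph{Upper bound.}
Proposition~\ref{prop:core} provides the branch $\Phi_N$. By its part~3 with $Y^*=\bar Y$, and by \eqref{eq:small},
\begin{equation}\label{eq:close}
|y(0)|\leq C\beta_N\gamma_N,\qquad \|Y(0)-\bar Y\|_\infty\leq Ce^{-\kappa N}.
\end{equation}
For small $\eps$, the class of solutions described in the theorem therefore contains $Y(0)$ and is contained in the uniqueness class of the proposition. In particular, the branch does not depend on $\eps$.

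If $\rho$ is a terminal map at level $N+1$, then $\rho\circ F_N$ is one at level $N$, for a larger $K$. Part~4 of the proposition gives
\[
\|\partial^j\Phi_{N+1}(x)-\partial^j\Phi_N(x)\|\leq e^{(b+ja-c+O(\eps))N}.
\]
It gives the same bound for the difference between two choices of $p\in\mathcal G_N$. If $b+ja<c$, there is thus a limit $J_j$ that does not depend on $p$, and $J_0=y_*$ by \eqref{eq:close}. Summing over $N$ and letting $\eps\to0$ along a sequence proves part~1 in all cases.

\paragraph{The gap at the terminal time.}
From now on assume \eqref{eq:attained}. We claim that for all $p\in\mathcal G_N$
\begin{equation}\label{eq:wlower}
\|w_N(0)\|\geq e^{(-c-O(\eps))N}.
\end{equation}
Write $w_n(0)=\bar w_n+\Delta_n$ with $\bar w_n=\bar q_n-\bar u_n$ and $\Delta_n=q_n(0)-\bar q_n$. Each of $\bar w$ and $\Delta$ solves a recursion $z_{n+1}=(A_n+B_n)z_n$ with $\|B_n\|\leq C\gamma_n$. Forward variation of constants and \eqref{eq:close} give
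\[
|\pi_N'\Delta_N|\leq C\gamma_N(N+1)e^{-\kappa N}.
\]
Since $\beta_n|\bar w_n|\to0$, backward variation of constants gives
\[
|\pi_N\bar w_N|\leq C\sum_{l\geq N}(\beta_l/\beta_N)\gamma_l^2\leq C\gamma_N^2 .
\]
Hence $|\pi'_Nw_N(0)|\geq|\bar w_N|-C\gamma_N(N+1)e^{-\kappa N}$. The first line of \eqref{eq:attained} now yields \eqref{eq:wlower}.

\paragraph{A perturbation that moves the $j$th derivative.}
Fix $j\leq k$ and $0<\vartheta<\kappa$, and let $\eps$ be much smaller than $\vartheta$. For $p\in\mathcal G_N$ let
\[
G_*=\bigl(\partial\rho(\bar q_N)\bar A_{N,0}\partial\Lambda(0)\bigr)^{-1}.
\]
This is the first component of $\partial\cF_\rho(\bar Y)^{-1}(0,\cdot)$. By the second line of \eqref{eq:attained}, some coordinate vector $\mathbf e\in\R^d$ satisfies $\|G_*\mathbf e\|\geq e^{(b-O(\eps))N}$.

If $j\geq1$, the third line of \eqref{eq:attained} gives a unit vector $\eta$ for which $\mathbf v=\partial v_N(0)\eta$ satisfies $\|\mathbf v\|\geq e^{-O(\eps)N}$. For $j=0$ the vector $\mathbf v$ plays no role.

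For any two unit vectors in $\R^D$ there is a unit vector whose scalar products with both have modulus at least $1/\sqrt2$. So a fixed finite $\frac14$-net of unit linear functionals contains some $\ell$ with
\[
|\ell(\mathbf v)|\geq\|\mathbf v\|/4,\qquad |\ell(w_N(0))|\geq\|w_N(0)\|/4 .
\]
We then say that $p$ has \emph{type} $(\mathbf e,\ell)$. The number of types is bounded independently of $N$.

Put $\psi(u)=\mathbf e\,\ell(u-u_*(N)-\bar u_N)^{j+1}$. This element of $\mathcal P$ depends only on $N$ and the type, and its norm lies between a positive constant and $e^{O(\eps)N}$. Let $p$ have type $(\mathbf e,\ell)$, and let $p'=p+s\psi\in\mathcal G_N$ with $|s|\leq e^{-\vartheta N}$. The corresponding map $\rho'$ is a terminal map also for the norm on $\R^d$ that belongs to $p$.

Since $\rho(u_N)=\rho(q_N)$, equation \eqref{eq:compare} becomes
\[
y'-y=-s\,G(\xi)\mathbf e\,\bigl[(\ell(v_N)+\ell(w_N))^{j+1}-\ell(v_N)^{j+1}\bigr].
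\]
The bracket equals $(j+1)\ell(v_N)^j\ell(w_N)$, up to a term of $C^k$ norm at most $e^{(-2c+O(\eps))N}$. Because $v_N(0)=0$, we obtain
\begin{equation}\label{eq:move}
\partial_\xi^j(y'-y)(0)[\eta^j]=-s\,(j+1)!\,\ell(\mathbf v)^j\,\ell(w_N(0))\,G(0)\mathbf e+O\bigl(|s|e^{(b-2c+O(\eps))N}\bigr).
\end{equation}
By \eqref{eq:smooth} and \eqref{eq:close},
\[
\|\cD_{\rho'}[Y(0),Y'(0)]-\partial\cF_\rho(\bar Y)\|\leq C(N+1)e^{-\kappa N}+|s|e^{O(\eps)N}.
\]
Lemma~\ref{lem:linear} with the weight $1/\beta_n$ then gives $\|G(0)-G_*\|\leq e^{(b-\vartheta+O(\eps))N}$. Hence $\|G(0)\mathbf e\|\geq e^{(b-O(\eps))N}$. Insert this and \eqref{eq:wlower} into \eqref{eq:move}, and multiply by $\omega_N^j$ to return to the variable $x$. With superscripts indicating the polynomial, we get
\begin{equation}\label{eq:twopoint}
\|\partial^j\Phi_N^{p'}(x)-\partial^j\Phi_N^{p}(x)\|\geq|s|\,e^{(b+ja-c-O(\eps))N}.
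\end{equation}

\paragraph{Lower bound.}
Call $p\in\mathcal G_N$ \emph{exceptional} if $\|\partial^j\Phi^p_N(x)-J_j\|\leq e^{(b+ja-c-3\vartheta)N}$. Fix a type, and parametrize a line in the direction $\psi$ by $s$. The line meets $\mathcal B$ in a parameter interval of bounded length.

By \eqref{eq:twopoint}, the parameters of two exceptional points of this type cannot have a distance between $e^{-2\vartheta N}$ and $e^{-\vartheta N}$. So in each interval of length $e^{-\vartheta N}$ they form a set of diameter at most $e^{-2\vartheta N}$, and their total measure on the line is $O(e^{-\vartheta N})$. By Fubini's theorem and a sum over the types, the exceptional set has measure at most $e^{-\vartheta N/2}$.

These measures are summable. Hence almost every $p\in\mathcal B$ is exceptional for only finitely many $N$. Letting $\vartheta\to0$ along a sequence and exhausting $\mathcal P$ by balls proves part~2. \qed

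\end{document}
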